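\documentclass[11pt,a4paper]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{assumption}{Assumption}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{N}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
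\newcommand{\cF}{\mathcal{F}}

\subjclass{11G30, 14G05, 11R45}
\keywords{Algebraic points on curves, Diophantine stability, cubic fields, quadratic twists}

\begin{document}

\title{New points on curves over cubic, quartic and quintic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove the conjecture of Khawaja and Siksek on new points in degree $n=3,4,5$ for every curve over $\Q$ of genus at least $2n-2$: when the number fields of degree $n$ are ordered by discriminant, those generated by a point of the curve have density zero. We assume nothing about the Jacobian and we do not use the $abc$ conjecture. The hardest case is the cubic one, where we combine a descent to quadratic points with Smith's bound on ranks of quadratic twists and with the recent solution of the conjecture in degree two. The same method gives the conjecture in any degree $n$ divisible by $2$, $3$ or $5$ for simply branched $n$-fold covers of the line of large genus.
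\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{MR}, Mazur and Rubin studied the set of number fields generated by the algebraic points of a curve. Let $C/\Q$ be a curve of genus at least $2$ and let $L$ be a number field. A point $P \in C(L)$ is called new if $\Q(P)=L$. Although $C(L)$ is always finite, $C$ can have new points over infinitely many fields of a fixed degree $n$: this happens, for instance, when $C$ has a map of degree $n$ to $\PP^1$. In \cite{KS}, Khawaja and Siksek conjectured that such fields nevertheless have density zero. They gave sufficient criteria in degrees $2$ and $3$, which they verified for several curves, and in higher degree they obtained, in certain settings, restrictions on the discriminants that can occur.

For the fields coming from a fixed cover of the line, statements of this kind were deduced from the $abc$ conjecture by Granville in the hyperelliptic case (see \cite{Gr}) and by K\"onig and Legrand for Galois covers with enough branch points (see \cite{KL}). The latter paper also treats almost all $S_3$-covers unconditionally, by a local argument. Very recently the conjecture has been proved for every curve in degree $2$ (see \cite{Q}). Here we treat degrees $3$, $4$ and $5$, in which number fields were counted by Davenport--Heilbronn and by Bhargava.

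\subsection{Setting}

Let $C/\Q$ be a curve of genus $g \geq 2$, let $J$ be its Jacobian and let $\rho$ be the dimension of the Zariski closure of $J(\Q)$ in $J$. For an integer $n \geq 2$ and a real number $X>0$, let $\cF_n(X)$ be the set of isomorphism classes of number fields $L$ of degree $n$ with $|\disc L| \leq X$, and put
$$\cF_n(C,X):=\{L \in \cF_n(X) : L \cong \Q(P) \text{ for some } P \in C(\Qbar)\}.$$

\subsection{Main result}

The conjecture of Khawaja and Siksek for the pair $(C,n)$ reads as follows.

\begin{conjecture} \label{conj}
$|\cF_n(C,X)|/|\cF_n(X)| \rightarrow 0$ as $X \rightarrow \infty$.
\end{conjecture}

Our only hypothesis excludes some curves of small genus.

\begin{assumption} \label{Ass}
One of the following holds:
\begin{itemize}
\item $n \in \{3,4,5\}$ and $g \geq 2n-2$;
\item $n=3$ and $\rho \leq g-2$.
\end{itemize}
\end{assumption}

\begin{theorem} \label{main}
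Under Assumption \ref{Ass}, Conjecture \ref{conj} holds for $(C,n)$.
\end{theorem}

In particular, $C(L)=C(\Q)$ for almost all cubic fields $L$ as soon as $g \geq 4$ or $J(\Q)$ is finite. This covers all the modular curves $X_1(N)$ and $X_0(N)$ of genus at least $2$ except $X_0(37)$.

Our second result applies also in degrees where the order of magnitude of $|\cF_n(X)|$ is unknown.

\begin{theorem} \label{higher}
Let $\varphi:C \rightarrow \PP^1$ be a morphism over $\Q$ of degree $n \geq 2$ and suppose that $g>(n-1)(2n-1)$. Assume that the geometric monodromy group of $\varphi$ is primitive and that the local monodromy is an odd permutation at six or more branch points (both conditions hold if $\varphi$ is simply branched). Then
$$\left|\{P \in C(\Qbar) : [\Q(P):\Q]=n, \ |\disc \Q(P)| \leq X\}\right|=o(X).$$
If moreover $n$ is divisible by $2$, $3$ or $5$, then Conjecture \ref{conj} holds for $(C,n)$.
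\end{theorem}

We do not prove the whole conjecture. For $n \in \{3,4,5\}$ and $g<2n-2$ the points of degree $n$ with Galois group $S_n$ can move in families of dimension at least two, and our method says nothing about such families. For $n \geq 6$ we only treat the curves of Theorem \ref{higher}.

\subsection{Strategy of proof}

The difficulty is that a point of very large height could generate a field of small discriminant, so it is not enough to count points by height. The proof of Theorem \ref{main} has the following steps.
\begin{enumerate}
\item By a theorem of Faltings, the points of degree $n$ lie in finitely many families, each of which maps onto a dense subset of a translate of an abelian variety. With arguments in the style of Abramovich--Harris \cite{AH} and Debarre--Fahlaoui \cite{DF} we show that the families with monodromy $S_n$ have dimension at most one (see Proposition \ref{dim}).
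\item The fields in a family of dimension one have cyclic decomposition groups at a set of primes of positive density, as K\"onig, Legrand and Neftin observed for covers of the line in \cite{KLN}. For $n=4,5$ almost no field has this property.
\item For $n=3$ the previous step fails, because a transposition generates its own centralizer in $S_3$. We attach instead to each member of the family a point of an auxiliary curve of genus at least $2$, defined over the quadratic resolvent field. In some cases this curve is produced by a descent along a ramified cover, as in the work of Darmon and Granville \cite{DG}.
\item By \cite{Q}, the resolvent fields that occur have density zero. This does not yet bound the cubic fields, since many of them may share a resolvent. We control the multiplicity by the uniform Mordell bound of \cite{DGH} and by the exponential moments of ranks that Smith obtains from Selmer groups in \cite{S}.
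\end{enumerate}
The preprints \cite{Q} and \cite{S} are used for cubic fields and for Theorem \ref{higher}, and \cite{Q} is also used for quartic fields with a quadratic subfield. The quintic case needs neither.

\subsection{Structure of the paper}

Section \ref{sec:2} collects the results on the distribution of number fields that we need. In Section \ref{sec:3} we show that the average number of new points of a curve over quadratic fields is zero. Section \ref{sec:4} contains the geometric part of the argument. We prove Theorem \ref{main} for $n=3$ in Section \ref{sec:5} and for $n=4,5$ in Section \ref{sec:6}. Theorem \ref{higher} is proved in Section \ref{sec:7}, and Section \ref{sec:8} gives the applications to modular curves.

\subsection{Notation} The following conventions are used throughout.
\begin{itemize}
\item Curves are smooth, projective and geometrically integral, except for images of curves in projective spaces, which may be singular.
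\item An \textbf{$S_n$-field} is a number field of degree $n$ whose Galois closure has group $S_n$.
\item The \textbf{resolvent} of a number field $L$ is $\Q(\sqrt{\disc L})$. Its discriminant is at most $4|\disc L|$ in absolute value.
\item A set of number fields of degree $n$ is \textbf{negligible} if it has $o(X)$ elements in $\cF_n(X)$.
\end{itemize}

\section{Number fields of small degree} \label{sec:2}

\subsection{Local densities}

For a prime $p$, let $\mu_p$ be the probability measure on the isomorphism classes of \'etale $\Q_p$-algebras $R$ of degree $n$ for which $\mu_p(R)$ is proportional to $|\disc R|_p/|\Aut R|$.

\begin{theorem} \label{count}
Let $n \in \{3,4,5\}$.
\begin{enumerate}
\item The number of $S_n$-fields in $\cF_n(X)$ is asymptotic to $c_nX$ for some $c_n>0$.
\item For each $p$ in a finite set of primes, let $\Sigma_p$ be a set of \'etale $\Q_p$-algebras of degree $n$. The proportion of the $S_n$-fields $L \in \cF_n(X)$ with $L \otimes \Q_p \in \Sigma_p$ for all these $p$ tends to $\prod_p \mu_p(\Sigma_p)$.
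\item The fields of degree $n$ which are not $S_n$-fields and have no quadratic subfield form a negligible set.
\item The number of fields in $\cF_3(X)$ which are totally ramified at a prime $p$ is $O(X/p^2)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are proved in \cite{DH}, \cite{B1} and \cite{B2}; for this formulation see \cite[Theorem 2]{BSW}. For (3) see \cite{Co}, \cite{W} and \cite{B2} when $n=3$, $4$ and $5$, respectively. For (4) see \cite[Proposition 1]{DH}.
\end{proof}

\begin{lemma} \label{sieve}
Let $n \in \{3,4,5\}$ and let $\mathcal{P}$ be a set of primes greater than $n$ with $\sum_{p \in \mathcal{P}} 1/p=\infty$. For each $p \in \mathcal{P}$, let $R_p$ be an \'etale $\Q_p$-algebra of degree $n$ whose discriminant has valuation $1$. Then the $S_n$-fields $L$ such that $L \otimes \Q_p \not\cong R_p$ for all $p \in \mathcal{P}$ form a negligible set.
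\end{lemma}

\begin{proof}
For $p>n$ the \'etale $\Q_p$-algebras of degree $n$ are tamely ramified, so their number is bounded in terms of $n$. Each has weight $|\disc R|_p/|\Aut R|$ at most $1$, while the weight of $R_p$ is at least $1/(n!\,p)$. Hence $\mu_p(R_p) \geq \kappa/p$ for some $\kappa>0$ independent of $p$. By Theorem \ref{count}, the upper density of our set among $S_n$-fields is at most $\prod_{p \in \mathcal{P},\, p \leq T}(1-\kappa/p)$ for every $T$, and this product tends to $0$.
\end{proof}

\begin{lemma} \label{fixedres}
For $n \in \{3,4,5\}$, the $S_n$-fields with a given resolvent $F$ form a negligible set.
\end{lemma}

\begin{proof}
A prime which exactly divides $\disc L$ ramifies in the resolvent of $L$. So we can apply Lemma \ref{sieve} to the primes $p>n$ unramified in $F$, with $R_p=\Q_p(\sqrt{p}) \times \Q_p^{n-2}$.
\end{proof}

\subsection{Imprimitive quartic fields}

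A positive proportion of quartic fields have a quadratic subfield (see \cite{CDO}). To handle them we need a standard tail estimate.

\begin{lemma} \label{tail}
For $T \geq 1$, the number of fields in $\cF_4(X)$ which contain a quadratic field $F$ with $|\disc F|>T$ is $O(XT^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $F$ and put $d:=|\disc F|$. Let $L=F(\sqrt{\alpha})$ belong to $\cF_4(X)$ and write $(\alpha)=\mathfrak{a}\mathfrak{b}^2$ with $\mathfrak{a}$ integral and square-free. The ideal $\mathfrak{a}$ divides the discriminant of $L/F$, so $\Nm \mathfrak{a} \leq Y:=X/d^2$. For a given $\mathfrak{a}$, the number of classes of $\alpha$ modulo squares is at most $4|\Cl(F)[2]|$, which is $O(d^{1/4})$ by genus theory.

If $\chi$ is the character of $F$, the number of ideals of norm at most $Y$ is $\sum_{ab \leq Y}\chi(a)$. The terms with $a \leq d$ contribute at most $Y(1+\log d)$. In the other terms $b \leq Y/d$, and for each $b$ the sum over $a$ is at most $d$ in absolute value. Hence there are $O(Y \log d)$ ideals, and $O(Xd^{-3/2})$ fields $L$ containing $F$. It remains to sum over $d>T$.
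\end{proof}

\section{Quadratic points} \label{sec:3}

We start by stating the three results on which this section rests. The first is the conjecture in degree two, over any base field.

\begin{theorem} \label{quad}
Let $Z$ be a curve of genus at least $2$ over a number field $K$. The number of quadratic extensions $F/K$ whose discriminant has norm at most $X$ and which satisfy $Z(F) \neq Z(K)$ is $o(X)$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{Q}.
\end{proof}

\begin{theorem} \label{smith}
Let $A/\Q$ be an abelian variety and denote by $A^F$ its twist by a quadratic field $F$. For every fixed $m>0$ one has
$$\sum_{F \in \cF_2(X)} \exp\left(m \cdot \rank A^F(\Q)\right)=O(X).$$
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{S}.
\end{proof}

\begin{theorem} \label{dgh}
Let $Z$ be a curve of genus at least $2$ over a number field $F$. Then
$$|Z(F)| \leq c^{1+\rank \Jac(Z)(F)},$$
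where $c>1$ depends only on the genus of $Z$ and on $[F:\Q]$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{DGH}.
\end{proof}

Now we pass from a count of fields to a count of points. Browning and Chan use Smith's moments in the same way in \cite{BC}, for integral points on twists of an elliptic curve.

\begin{proposition} \label{average}
Let $Z/\Q$ be a curve of genus at least $2$. Then
$$\left|\{z \in Z(\Qbar) : [\Q(z):\Q] \leq 2, \ |\disc \Q(z)| \leq X\}\right|=o(X).$$
\end{proposition}

\begin{proof}
The set $Z(\Q)$ is finite. Put $A:=\Jac(Z)$, so that $\rank A(F)=\rank A(\Q)+\rank A^F(\Q)$ for every quadratic field $F$. Theorems \ref{dgh} and \ref{smith} give
$$\sum_{F \in \cF_2(X)} |Z(F)|^2 \leq c^{2+2\rank A(\Q)} \sum_{F \in \cF_2(X)} c^{2 \rank A^F(\Q)}=O(X).$$
By the Cauchy--Schwarz inequality and Theorem \ref{quad},
$$\sum_{F \in \cF_2(X)} |Z(F) \setminus Z(\Q)| \leq |\cF_2(Z,X)|^{1/2} \Big( \sum_{F \in \cF_2(X)} |Z(F)|^2 \Big)^{1/2}=o(X),$$
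as required.
\end{proof}

\section{Symmetric powers} \label{sec:4}

\subsection{Families of points}

Let $U$ be the open subset of the symmetric power $C^{(n)}$ which parametrizes reduced divisors. A closed point of $C$ of degree $n$ defines a point $b \in U(\Q)$, and we write $L_b$ for the residue field of the closed point.

\begin{definition}
A \textbf{family} is a smooth irreducible locally closed subvariety $W \subset U$ in which the closed points of $C$ of degree $n$ are Zariski dense. Its preimage $\widetilde{W} \subset C^n$ is an $S_n$-torsor over $W$. The family is \textbf{full} if $\widetilde{W}$ is geometrically irreducible.
\end{definition}

A family has a dense set of rational points, so it is geometrically irreducible. The closed points of degree $n$ are covered by finitely many families. Indeed, we can take the smooth loci of the irreducible components of their Zariski closure in $U$ and repeat the process with the points that are left, whose closure has smaller dimension.

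\begin{lemma} \label{coset}
Let $W$ be a family. The closure of the image of $W$ in $\Pic^n(C)$ is a translate of an abelian subvariety $A_W \subset J$, and $\dim A_W \leq \min\{\dim W,\rho\}$.
\end{lemma}

\begin{proof}
After subtracting a rational point, this closure becomes a geometrically irreducible subvariety of $J$ with a dense set of rational points. Such a subvariety is a translate of an abelian subvariety by \cite{F}, and it lies in the Zariski closure of $J(\Q)$.
\end{proof}

\begin{lemma} \label{notfull}
If $W$ is not full, all the $S_n$-fields of the form $L_b$ with $b \in W(\Q)$ have the same resolvent.
\end{lemma}

\begin{proof}
If there is such a field, the monodromy map $\pi_1(W) \rightarrow S_n$ is surjective. The image of the geometric fundamental group is then a proper normal subgroup of $S_n$, so it is contained in $A_n$. Therefore the sign of the monodromy factors through the absolute Galois group of $\Q$, and its specialization at $b$ does not depend on $b$.
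\end{proof}

We will work with complex points of $W$. For a countable subfield $k \subset \CC$, such a point is \textbf{generic over $k$} if it lies on no proper closed subvariety of $W$ defined over the algebraic closure of $k$.

\begin{lemma} \label{generic}
Let $(D,D') \in (W \times W)(\CC)$ be generic over $\Qbar$ and let $M \in \Pic^{2n}(C)(\CC)$ be the class of $D+D'$. Then each of $D$ and $D'$ is generic over $\Qbar(M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{coset}, the classes of sums of two members of $W$ lie in a translate $A'$ of $A_W$. When one summand is fixed and the other varies, they are still dense in $A'$. Hence the map $W \times W \rightarrow A' \times W$ which sends $(D,D')$ to $(M,D)$ is dominant. This is the claim for $D$, and the one for $D'$ follows by symmetry.
\end{proof}

\subsection{Conditions imposed on linear systems}

In this subsection we work over $\CC$, we assume that $n \geq 3$ and we fix a full family $W$ of dimension $w \geq 2$. We put $a:=\dim A_W$.

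Some projection of $\widetilde{W} \subset C^n$ to $w$ of the factors is dominant. Since $\widetilde{W}$ is irreducible and stable under $S_n$, all such projections are dominant. In other words, any $w$ points of a general divisor $D=x_1+\dots+x_n$ of $W$ are general points of $C$.

\begin{definition}
Let $M$ be a line bundle on $C$ and let $V \subset H^0(C,M)$ be a subspace. We denote by $c(V)$ the rank of the evaluation map $V \rightarrow H^0(D,M|_D)$ for a general $D \in W$. We write $c(M)$ for $c(H^0(C,M))$.
\end{definition}

\begin{lemma} \label{position}
The following statements hold.
\begin{enumerate}
\item $c(V) \geq \min\{w,\dim V\}$.
\item If $\dim V \geq 4$, then $c(V) \geq 3$.
\item Suppose that $\dim V=3$ and $c(V)=2$, and let $f:C \rightarrow \Gamma \subset \PP^2$ be the morphism defined by $V$, with image $\Gamma$. Then $f$ sends the points of a general $D \in W$ to $n$ distinct collinear points, so $\deg \Gamma \geq n$. If $f$ is birational and $A_W \neq J$, then $\deg \Gamma=n$.
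\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $w$ general points of $C$ impose $\min\{w,\dim V\}$ conditions on $V$.

Suppose that $\dim V \geq 3$ and $c(V) \leq 2$; by (1) we have $w=c(V)=2$. Let $f:C \rightarrow \Gamma \subset \PP^{\dim V-1}$ be the morphism defined by $V$ and let $D=x_1+\dots+x_n$ be general. No $x_i$ is a base point of $V$, and each pair $(x_i,x_j)$ with $i \neq j$ is general in $C^2$. So the points $f(x_i)$ are distinct, and since $c(V)=2$ they all lie on the line through $f(x_1)$ and $f(x_2)$. This is a general secant of $\Gamma$. A general secant of a non-degenerate irreducible curve in $\PP^r$ with $r \geq 3$ meets the curve only twice (see \cite[Chapter III, \S 1]{ACGH}). As $n \geq 3$, we get $\dim V=3$. This proves (2) and the first assertion of (3).

Assume now that $f$ is birational and that $\delta:=\deg \Gamma>n$. Let $I \subset C^\delta$ be the variety of orderings of the transversal line sections of $\Gamma$. The monodromy group of these sections is $S_\delta$ (see again \cite[Chapter III, \S 1]{ACGH}), so $I$ is an irreducible surface. Its projection to the first $n$ factors contains a general point of the irreducible surface $\widetilde{W}$, so the two have the same closure. As $I$ is stable under permutations, for a general $(x_1,\dots,x_\delta) \in I$ both $x_1+\dots+x_n$ and $x_2+\dots+x_{n+1}$ belong to $W$. Hence $A_W$ contains the class of $x_1-x_{n+1}$, which is the difference of two general points of $C$. It follows that $A_W=J$.
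\end{proof}

\begin{lemma} \label{tangent}
Let $V_0 \subset H^0(C,\Omega^1_C)=\Lie(J)^\vee$ be the annihilator of $\Lie(A_W)$. Then $\dim V_0=g-a$ and $c(V_0) \leq n-w$.
\end{lemma}

\begin{proof}
At a reduced divisor $D=x_1+\dots+x_n$, the transpose of the differential of $C^{(n)} \rightarrow \Pic^n(C)$ is the evaluation map
$$H^0(C,\Omega^1_C) \longrightarrow \bigoplus_{i=1}^n T^*_{x_i}C=T^*_DC^{(n)}.$$
Since $W$ maps into a translate of $A_W$, for $D \in W$ the image of $V_0$ annihilates the subspace $T_DW$, which has dimension $w$.
\end{proof}

\subsection{Dimension of the full families}

For $n=3,4$ the next result is close to the bounds of \cite{DF} on abelian varieties in $W^r_d(C)$. We give a direct proof in all three degrees.

\begin{proposition} \label{dim}
Under Assumption \ref{Ass}, every full family has dimension at most one.
\end{proposition}

\begin{proof}
Suppose that $W$ is full of dimension $w \geq 2$, and keep the notation above. Lemma \ref{position}(1) and Lemma \ref{tangent} give
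$$\min\{w,g-a\} \leq n-w.$$
If $2w>n$, this forces $g-a \leq n-w$. As $a \leq w$, we obtain $g \leq n<2n-2$. For $n=3$ we also obtain $\rho \geq a \geq g-1$. Both alternatives of Assumption \ref{Ass} are then violated. So $2w \leq n$, which means that $w=2$ and $n \in \{4,5\}$.

If $n=4$, then $c(V_0) \leq 2$, so $g-a \leq 3$ by Lemma \ref{position}(2). Thus $g \leq 5$, against the assumption.

Let $n=5$, so that $g \geq 8$ and $A_W \neq J$. A plane quintic has geometric genus at most $6$, so the morphism $f$ in Lemma \ref{position}(3) cannot be birational. For a line bundle $N$ defining $f$ we have $\deg f \cdot \deg \Gamma \leq \deg N$. Therefore Lemma \ref{position} gives
\begin{equation} \label{star}
h^0(N) \geq 3 \ \text{ and } \ c(N) \leq 2 \quad \Longrightarrow \quad h^0(N)=3 \ \text{ and } \ \deg N \geq 10,
\end{equation}
and if $\deg N=10$ then $|N|$ has no base points and defines a morphism of degree $2$ onto a plane quintic.

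Choose $(D,D') \in (W \times W)(\CC)$ generic over $\Qbar$, and put $M:=\mathcal{O}_C(D+D')$ and $N:=\Omega^1_C(-D')$. The divisor $D$ is generic over $\Qbar(D')$, and also over $\Qbar(M)$ by Lemma \ref{generic}. So it computes both $c(M)$ and $c(N)$, and by Riemann--Roch
$$c(M)+c(N)=\big(h^0(D+D')-h^0(D')\big)+\big(h^1(D')-h^1(D+D')\big)=5.$$
We have $h^0(N) \geq g-5$ and $\deg N=2g-7$. Thus either $h^0(N) \geq 4$, or $g=8$, $h^0(N)=3$ and $\deg N=9$. In both cases \eqref{star} shows that $c(N) \geq 3$, whence $c(M) \leq 2$.

The pairs of members of $W$ whose sum lies in $|M|$ form a variety of dimension $4-a$, and the addition of divisors has finite fibres. Hence $h^0(M) \geq 5-a \geq 3$. Applying \eqref{star} to $M$, we find that $a=2$ and that $|M|$ defines a morphism $f$ of degree $2$ onto a plane quintic. Let $\iota$ be the corresponding involution of $C$. The five points of $D$ have distinct collinear images and none of them is fixed by $\iota$. So the pull-back of the line through their images is $D+\iota(D)$, and $D'$ is linearly equivalent to $\iota(D)$. Since $\Aut(C)$ is finite, $\iota$ is defined over $\Qbar$, and the class of $D'$ is algebraic over $\Qbar(D)$. This is impossible, because $D'$ is generic over $\Qbar(D)$ and $a>0$.
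\end{proof}

\subsection{Families of dimension one} \label{onedim}

Let $W$ be a full family of dimension one, and let $B$ and $\widetilde{B}$ be the smooth compactifications of $W$ and $\widetilde{W}$. Then $\widetilde{B} \rightarrow B$ is a Galois cover of curves over $\Q$ with group $S_n$. If $b \in W(\Q)$ and $L_b$ is an $S_n$-field, the fibre over $b$ is the spectrum of the Galois closure of $L_b$. We denote by $\mathcal{S}(W)$ the set of these points $b$, and we put
$$\mathcal{L}(W):=\{L_b : b \in \mathcal{S}(W)\}.$$
The coordinate maps $\widetilde{B} \rightarrow C$ are permuted transitively by $S_n$, so none of them is constant. Hence $\widetilde{B}/S_{n-1}$ dominates $C$ and has genus at least $2$.

\begin{lemma} \label{reduction}
Suppose that Assumption \ref{Ass} holds and that $\mathcal{L}(W)$ is negligible for every full family $W$ of dimension one. Then the fields of degree $n$ which are generated by a point of $C$ and have no quadratic subfield form a negligible set.
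\end{lemma}

\begin{proof}
By Theorem \ref{count}(3) it is enough to consider $S_n$-fields. We cover the closed points of degree $n$ by finitely many families. Those which are not full, among them the families of dimension zero, contribute a negligible set by Lemmas \ref{notfull} and \ref{fixedres}. The others have dimension one by Proposition \ref{dim}.
\end{proof}

\section{Proof of the conjecture: cubic case} \label{sec:5}

Throughout this section $n=3$. By Lemma \ref{reduction} and Theorem \ref{count}(1), the cubic case of Theorem \ref{main} follows from the next statement.

\begin{theorem} \label{cubic}
If $W$ is a full family of dimension one, then $\mathcal{L}(W)$ is negligible.
\end{theorem}

We keep the notation of \S\ref{onedim}. Let $s$ and $m$ be the numbers of geometric branch points of $\widetilde{B} \rightarrow B$ whose inertia groups have order $2$ and $3$, respectively. The proof is divided into cases according to these numbers.

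\subsection{The resolvent curve}

Put $Z:=\widetilde{B}/A_3$. It is a double cover of $B$ branched exactly at the $s$ points with inertia of order $2$, so $s$ is even. For $b \in \mathcal{S}(W)$, the points of $Z$ over $b$ are defined over the resolvent of $L_b$.

\begin{lemma} \label{easy}
If $\mathcal{L}(W)$ is not negligible, then $B \cong \PP^1$, $s \geq 2$ and $m \geq 2$.
\end{lemma}

\begin{proof}
Each $b \in \mathcal{S}(W)$ with $|\disc L_b| \leq X$ is the image of a quadratic point $z$ of $Z$ with $|\disc \Q(z)| \leq 4X$. If $Z$ has genus at least $2$, there are $o(X)$ such points by Proposition \ref{average}. So $Z$ has genus at most $1$.

If $s=0$, the cover $Z \rightarrow B$ is \'etale. By the Chevalley--Weil theorem only finitely many resolvents occur, and $\mathcal{L}(W)$ is negligible by Lemma \ref{fixedres}. So $s \geq 2$.

The Riemann--Hurwitz formula for $Z \rightarrow B$ now shows that $B$ has genus $0$ and that $s \leq 4$. Since $B$ has rational points, $B \cong \PP^1$. Finally, $\widetilde{B}/S_2$ is a triple cover of $B$ of genus $g' \geq 2$, so $s+2m=2g'+4 \geq 8$ and $m \geq 2$.
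\end{proof}

\subsection{A descent argument}

From now on we assume that $B=\PP^1$, $s \geq 2$ and $m \geq 2$, and we choose the coordinate $t$ so that $\infty$ is not a branch point. We use the following description of inertia in the fibres.

\begin{theorem} \label{beckmann}
There is a finite set of primes $S_0$, depending only on the cover $\widetilde{B} \rightarrow \PP^1$, with the following property. Let $\beta$ be a branch point, let $\tau$ generate an inertia group above $\beta$, and let $H_\beta$ be the primitive irreducible binary form over $\Z$ which vanishes at $\beta$. Let $u,v$ be coprime integers such that $u/v$ is not a branch point. If $p \notin S_0$ and $e:=v_p(H_\beta(u,v))>0$, then the inertia groups at $p$ of the fibre over $u/v$ are conjugate to $\langle \tau^e \rangle$.
\end{theorem}

\begin{proof}
See \cite[Proposition 4.2]{Be}; the statement is also recalled in \cite[\S 2]{KL}.
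\end{proof}

Let $h \in \Q[t]$ be the monic polynomial whose roots $\theta_1,\dots,\theta_m$ are the branch points with inertia of order $3$. Put $R:=\Q[t]/(h)$ and let $\theta \in R$ be the class of $t$. For $T \geq 1$, let $\mathcal{S}_T$ be the set of points $b \neq \infty$ of $\mathcal{S}(W)$ such that no prime $p>T$ is totally ramified in $L_b$.

\begin{lemma} \label{cubes}
There is a finite set $\Delta_T \subset R^\times$ such that every $b=u/v \in \mathcal{S}_T$, written in lowest terms, satisfies $u-\theta v=\delta \xi^3$ for some $\delta \in \Delta_T$ and $\xi \in R^\times$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of primes containing $S_0$, the primes up to $T$, and the primes at which $h$ is not integral or has inseparable reduction. Let $\mathfrak{p}$ be a prime of one of the fields $\Q(\beta)$ which make up $R$, lying over a prime $p \notin S$, and suppose that $e:=v_\mathfrak{p}(u-\beta v)$ is not zero. Then $e>0$, $p \nmid v$, and $u/v$ is a simple root of $h$ modulo $p$. So $\mathfrak{p}$ is unramified of degree one, and no other prime of $\Q(\beta)$ over $p$ divides $u-\beta v$. It follows that $e=v_p(H_\beta(u,v))$.

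By Theorem \ref{beckmann}, an inertia group at $p$ of the Galois closure of $L_b$ is generated by the $e$-th power of a $3$-cycle. As $p$ is not totally ramified in $L_b$, we have $3 \mid e$. Thus the valuations of $u-\theta v$ outside $S$ are all divisible by $3$. The elements of $R^\times$ with this property fall into finitely many classes modulo cubes, by the finiteness of class groups and the finite generation of $S$-units.
\end{proof}

\begin{lemma} \label{lift}
For each $\delta \in R^\times$ there are a curve $Z_\delta/\Q$ of genus at least $2$ and a morphism $Z_\delta \rightarrow \PP^1$ with the following property. If $b=u/v \in \mathcal{S}(W)$ and $u-\theta v \in \delta (R^\times)^3$, then $b$ is the image of a point of $Z_\delta$ defined over the resolvent of $L_b$.
\end{lemma}

\begin{proof}
Let $\PP(R)$ be the projective space of lines in the $\Q$-vector space $R$. Consider the scheme of pairs
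$$([\xi],[u:v]) \in \PP(R) \times (\PP^1 \setminus \{h=0\})$$
such that $\delta \xi^3$ is proportional to $u-\theta v$. Over $\Qbar$ it is obtained by extracting cube roots of the functions $(t-\theta_i)/(t-\theta_1)$ for $2 \leq i \leq m$. These functions are units on $\PP^1 \setminus \{h=0\}$ and are independent modulo cubes. Hence the scheme is a geometrically connected finite \'etale cover of $\PP^1 \setminus \{h=0\}$ of degree $3^{m-1}$. Let $B_\delta$ be its smooth compactification and let $Z_\delta$ be the normalization of $Z \times_{\PP^1} B_\delta$.

The $s$ branch points of $Z \rightarrow \PP^1$ are not roots of $h$. Therefore the double cover $Z_\delta \rightarrow B_\delta$ is branched at $3^{m-1}s \geq 6$ points, and $Z_\delta$ is geometrically connected of genus at least $2$. A point $b$ as in the statement lifts to $B_\delta(\Q)$, and it lifts to $Z$ over the resolvent of $L_b$. Both covers are \'etale over $b$, so the two lifts define a point of $Z_\delta$.
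\end{proof}

\subsection{End of the proof}

Fix $T \geq 1$. By Lemmas \ref{cubes} and \ref{lift}, every $b \in \mathcal{S}_T$ with $|\disc L_b| \leq X$ is the image of a point $z$ on one of the finitely many curves $Z_\delta$, $\delta \in \Delta_T$, with $[\Q(z):\Q] \leq 2$ and $|\disc \Q(z)| \leq 4X$. By Proposition \ref{average} there are $o(X)$ such points. Apart from the field coming from $b=\infty$, every other member of $\mathcal{L}(W)$ is totally ramified at some prime $p>T$. So Theorem \ref{count}(4) gives
$$\limsup_{X \rightarrow \infty} \frac{|\mathcal{L}(W) \cap \cF_3(X)|}{X} \ll \sum_{p>T} \frac{1}{p^2} \ll \frac{1}{T},$$
with absolute implied constants. Letting $T \rightarrow \infty$ proves Theorem \ref{cubic}. \qed

\section{Proof of the conjecture: quartic and quintic cases} \label{sec:6}

Throughout this section $n \in \{4,5\}$ and $g \geq 2n-2$.

\subsection{Decomposition groups}

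For covers of the line the following lemma is contained in \cite{KLN}; see also \cite{BCLV} for the local structure of the fibres of a map of curves. We include a short proof which works for any base curve.

\begin{lemma} \label{cyclic}
Let $W$ be a full family of dimension one. There is a set of primes $\mathcal{P}$ of positive density such that, for all $b \in \mathcal{S}(W)$ and $p \in \mathcal{P}$, the decomposition groups at $p$ of the Galois closure of $L_b$ are cyclic.
\end{lemma}

\begin{proof}
Only finitely many geometric points of $\widetilde{B}$ have a non-trivial stabilizer in $S_n$. Let $E$ be a Galois number field over which they are all defined. Choose a multiple $N$ of $n!$ such that $\widetilde{B}$, with its action of $S_n$, extends to a smooth proper curve $\mathcal{B}$ over $\Z[1/N]$. After enlarging $N$, we may assume that the fixed locus in $\mathcal{B}$ of each non-trivial element of $S_n$ is the closure of its generic fibre. Let $\mathcal{P}$ be the set of primes $p \nmid N$ which split completely in $E$. It has positive density by the Chebotarev density theorem.

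Fix $p \in \mathcal{P}$. By construction, a point of $\mathcal{B}(\overline{\mathbb{F}}_p)$ with a non-trivial stabilizer is defined over $\mathbb{F}_p$. This stabilizer has order prime to $p$ and its non-trivial elements have isolated fixed points. So it acts faithfully on the tangent line, and it is cyclic.

Let $x \in \widetilde{B}(\Qbar_p)$ lie over $b$ and let $\bar{x}$ be its reduction. For $\sigma$ in the absolute Galois group of $\Q_p$ there is a unique $\gamma_\sigma \in S_n$ with $\sigma(x)=\gamma_\sigma x$, and the elements $\gamma_\sigma$ form a decomposition group at $p$. Reducing, we get $\sigma(\bar{x})=\gamma_\sigma \bar{x}$. If the stabilizer of $\bar{x}$ is not trivial, then $\sigma(\bar{x})=\bar{x}$ for all $\sigma$, so the decomposition group lies in this cyclic stabilizer. If the stabilizer is trivial, then $\gamma_\sigma=1$ for all $\sigma$ in the inertia group, so the decomposition group is generated by a Frobenius element.
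\end{proof}

\begin{proposition} \label{45}
If $W$ is a full family of dimension one, then $\mathcal{L}(W)$ is negligible.
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the set constructed in Lemma \ref{cyclic}. For $p \in \mathcal{P}$ let $\Q_{p^2}$ be the unramified quadratic extension of $\Q_p$, and put
$$R_p:=\Q_p(\sqrt{p}) \times \Q_{p^2} \times \Q_p^{n-4}.$$
The discriminant of $R_p$ has valuation $1$. A field $L$ with $L \otimes \Q_p \cong R_p$ has decomposition group $(\Z/2\Z)^2$ at $p$, so it does not belong to $\mathcal{L}(W)$. We conclude by Lemma \ref{sieve}.
\end{proof}

\subsection{End of the proof}

By Proposition \ref{45} and Lemma \ref{reduction}, the fields in $\cF_n(C,X)$ with no quadratic subfield are $o(X)$ in number. Together with Theorem \ref{count}(1), this proves Theorem \ref{main} for $n=5$.

Let $n=4$ and let $L \in \cF_4(C,X)$ contain a quadratic field $F$. Then $C(L) \neq C(F)$, and the discriminant of $L/F$ has norm at most $X$. For each fixed $F$ there are $o(X)$ such fields, by Theorem \ref{quad} applied to $C$ over $F$. We use this bound for the finitely many $F$ with $|\disc F| \leq T$ and Lemma \ref{tail} for the others, obtaining
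$$\limsup_{X \rightarrow \infty} \frac{|\cF_4(C,X)|}{X} \ll T^{-1/2}.$$
Since $T$ is arbitrary, the proof of Theorem \ref{main} is complete. \qed

\section{The conjecture in higher degree} \label{sec:7}

In this section we prove Theorem \ref{higher}, whose hypotheses are in force. The first step combines the construction of a function of degree $2n$ from \cite{AH} and \cite{Fr} with the Castelnuovo--Severi inequality. Khawaja and Siksek prove a related statement in \cite{KS2}, under hypotheses on $J$.

\begin{lemma} \label{fibres}
All but finitely many closed points of $C$ of degree $n$ are fibres of $\varphi$ over rational points.
\end{lemma}

\begin{proof}
It is enough to show that a family $W$ of positive dimension consists of fibres of $\varphi$. Distinct closed points have disjoint supports, so no point of $C(\CC)$ belongs to all the members of $W$. Consequently, a member which is generic over a field $k$ contains no point algebraic over $k$.

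Let $D$, $D'$ and $M$ be as in Lemma \ref{generic}. The base points of $|M|$ are algebraic over $\Qbar(M)$ and lie on $D+D'$, so by that lemma there are none. Hence there is a function $f \in \CC(C)$ whose polar divisor is $D+D'$.

If $\varphi$ and $f$ generated $\CC(C)$, the Castelnuovo--Severi inequality would give $g \leq (n-1)(2n-1)$ (see \cite[Corollary 3.11.4]{St}). So they generate a proper subfield. Since the monodromy of $\varphi$ is primitive, this subfield is $\CC(\varphi)$, and $D+D'$ is a sum of two fibres of $\varphi$. One of these fibres passes through a point of $D$. Its points are algebraic over $\Qbar(D)$, so none of them lies on $D'$. This fibre is therefore equal to $D$. As $D$ is generic, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $\Delta(t) \in \Q(t)^\times$ be a discriminant of the extension $\Q(C)/\Q(t)$ defined by $\varphi$, and let $Z$ be the curve with equation $y^2=\Delta(t)$. The double cover $Z \rightarrow \PP^1$ is branched exactly at the points where the local monodromy of $\varphi$ is odd. There are at least six of them, so $Z$ has genus at least $2$.

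For all but finitely many $b \in \Q$ whose fibre is a closed point, the resolvent of the residue field $L$ of that point is $\Q(\sqrt{\Delta(b)})$. Thus $b$ is the image of a point $z$ of $Z$ with $[\Q(z):\Q] \leq 2$ and $|\disc \Q(z)| \leq 4|\disc L|$. The first assertion now follows from Proposition \ref{average} and Lemma \ref{fibres}.

For the second one it is enough to check that $|\cF_n(X)| \gg X$ for large $X$. Let $\ell \in \{2,3,5\}$ divide $n$ and fix a number field $K$ of degree $n/\ell$. The number of extensions $L/K$ of degree $\ell$ whose discriminant has norm at most $Y$ is $\gg Y$ for large $Y$ (see \cite{DW} for $\ell=2,3$ and \cite[Theorem 1]{BSW} for $\ell=5$). These fields satisfy $|\disc L| \leq |\disc K|^\ell\, Y$, and each isomorphism class of fields arises from at most $n$ of these extensions. This gives the required bound.
\end{proof}

\section{Modular curves over cubic fields} \label{sec:8}

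We close with two consequences of Theorem \ref{main}. Here the second alternative of Assumption \ref{Ass} allows us to include curves of genus $2$ and $3$.

\begin{theorem} \label{modular}
Conjecture \ref{conj} holds in degree $3$ for every curve $X_1(N)$ of genus at least $2$, and for every curve $X_0(N)$ of genus at least $2$ with $N \neq 37$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we only have to check that $\rho \leq g-2$ when $g$ is $2$ or $3$. The curves $X_1(N)$ of these genera have $N \in \{13,16,18,20\}$. The curves $X_0(N)$ of genus $2$ have $N \in \{22,23,26,28,29,31,37,50\}$, and those of genus $3$ have
$$N \in \{30,33,34,35,39,40,41,43,45,48,64\}.$$
All their Jacobians have rank zero over $\Q$ except $J_0(37)$ and $J_0(43)$ (see \cite[Theorem 3.1]{DEHMZ}). The Eisenstein quotient of $J_0(43)$ is an abelian surface with finitely many rational points (see \cite{M}), so $\rho \leq 1$ for $X_0(43)$.
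\end{proof}

\begin{theorem}
For all cubic fields $L$ outside a set of density zero, the torsion subgroup of every elliptic curve over $L$ is one of the groups
$$\Z/k\Z \quad (1 \leq k \leq 15, \ k \neq 13), \qquad \Z/2\Z \times \Z/2k\Z \quad (1 \leq k \leq 6).$$
\end{theorem}

\begin{proof}
By \cite[Theorem A]{DEHMZ}, the only other torsion groups which occur over cubic fields are $\Z/k\Z$ for $k \in \{13,16,18,20,21\}$ and $\Z/2\Z \times \Z/14\Z$. An elliptic curve over $L$ with one of these groups gives a non-cuspidal $L$-point of $X_1(k)$ or of $X_1(2,14)$. By Mazur's theorem \cite{M} this point is not rational, so it generates $L$. Theorem \ref{modular} applies to the five curves $X_1(k)$, and Theorem \ref{main} applies to $X_1(2,14)$, which has genus $4$.
\end{proof}

\end{document}
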